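\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\def\C{{\cal C}}
\def\HH{{\cal H}}
\def\P{{\cal P}}
\def\U{{\cal U}}
\def\X{{\cal X}}
\def\R{{\mathbb R}}
\def\Nbar{\overline{\mathbb N}}
\def\eps{\epsilon}

\begin{document}
\title{Unimodularity and the existence of completely saturated packings and completely reduced coverings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a closed transitive group of isometries of a connected Riemannian manifold. We prove that every body admits a completely saturated packing if and only if $G$ is unimodular, and that the same condition is necessary and sufficient for completely reduced coverings. This removes the lattice hypothesis from a theorem of Bowen and answers a question of G. Kuperberg. When $G$ is not unimodular, there are bodies for which every packing, or every covering, can be improved by exchanging a bounded number of its members.
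\end{abstract}

\section{Introduction}

A packing is completely saturated if no finite set of its members can be exchanged for a larger one. A covering is completely reduced if no finite set of its members can be exchanged for a smaller one. These notions were proposed in [FKK] as local substitutes for optimal density, and they make sense in any homogeneous space. Their existence is delicate, because a limit of completely saturated packings may have room for another body.

In [FKK], existence was shown for convex bodies in Euclidean space. The weaker $n$-saturated packings and $n$-reduced coverings were obtained there in all spaces having lattices of arbitrarily large girth. G. Kuperberg [Kup, Question 1] asked about arbitrary bodies in Euclidean, hyperbolic, ``or other homogeneous spaces''. Bowen [Bow] settled the Euclidean and hyperbolic cases. He noted that his proof applies to $G/H$, with $H$ compact, when the Lie group $G$ has cocompact lattices with arbitrarily large fundamental domains. Such groups are unimodular, but many unimodular groups have no lattice at all.

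We answer the question for all homogeneous Riemannian manifolds: existence holds for every body exactly when the group of motions is unimodular.

For sufficiency we optimize over invariant measures, following [BoR] and [Bow], and replace the lattice by a sparse random set. Improving a stationary configuration by compatible local exchanges is an idea used in Euclidean space by Hirsch and Last [HiL]. See also [BMP, Theorem 8], on complete saturation of the densest weak Poisson factors among ball packings of hyperbolic space.

Most of the paper concerns necessity. For every nonunimodular group we construct one body with no optimal packing and another with no optimal covering. Analogous failures are known for matchings and covers of infinite hypergraphs [HoR], where neither homogeneity nor compactness is imposed. We do not use those examples.

\section{Notation and Results}

Let $S$ be a connected Riemannian manifold with distance $d$ and origin $o$. Let $G$ be a closed transitive group of isometries of $S$. It is a Lie group, and the stabilizer $H$ of $o$ is compact. Let $\lambda$ be a left Haar measure, and define $\Delta$ by $\lambda(Ag)=\Delta(g)\lambda(A)$. The group is \textbf{unimodular} if $\Delta\equiv1$. We write $B_r(x)$ for a closed ball, $B_r=B_r(o)$, and $\tilde B_r=\{g\in G\mid go\in B_r\}$.

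A \textbf{body} $K$ is a nonempty compact connected set that is the closure of its interior. Its copies are the sets $gK$, $g\in G$, and two copies \textbf{overlap} if their interiors meet. A family of copies is a \textbf{packing} if no two overlap, and a \textbf{covering} if its union is $S$. Choosing one $g$ for each copy, we regard these families as subsets of $G$.

A packing is \textbf{$n$-saturated} if no set of fewer than $n$ members can be replaced by a larger set so as to leave a packing. A covering is \textbf{$n$-reduced} if no set of at most $n$ members can be replaced by a smaller set so as to leave a covering. They are \textbf{completely saturated} and \textbf{completely reduced} if this holds for all $n$.

\begin{thm}\label{main}
The following are equivalent.
\begin{enumerate}
\item $G$ is unimodular.
\item Every body in $S$ admits a completely saturated packing.
\item Every body in $S$ admits a completely reduced covering.
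\end{enumerate}
\end{thm}

Necessity holds in a stronger form.

\begin{thm}\label{neg}
If $G$ is not unimodular, there are bodies $K$, $K'$ in $S$ and an integer $n$ such that $K$ has no $n$-saturated packing and $K'$ has no $n$-reduced covering.
\end{thm}

\noindent{\bf Remark}: Existence thus holds in every connected nilpotent Lie group, including those without lattices (see [Rag, Chapter II]). It fails in the hyperbolic plane if only the motions $z\mapsto az+b$ are allowed. It also fails in $\R^3$ with the metric $dt^2+e^{2t}dx^2+e^{4t}dy^2$ and its \emph{full} isometry group. Indeed, the Ricci eigenvalues $-5,-3,-6$ are distinct, so the nonunimodular simply transitive group $\R\ltimes\R^2$ has finite index. Our bodies are intricate, and we do not know whether balls can be counterexamples.\\

Section 3 proves sufficiency. Section 4 prepares the constructions for Theorem \ref{neg}, which is proved for packings in section 5 and for coverings in section 6.

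\section{Measures on the Spaces of Packings and Coverings}

In this section $G$ may be any locally compact second countable group, $H$ any compact subgroup, and $K\subset G/H$ any compact set with nonempty interior. Let $\tilde K$ be its preimage in $G$.

The locally finite counting measures on $G$ form a Polish space in the vague topology. The packings form a closed subset, since overlapping is an open condition. So do the locally finite coverings, counted with multiplicity, since $K$ is compact. Fix a continuous $\phi\ge0$ with compact support and $\int\phi\,d\lambda=1$. The \textbf{intensity} of a $G$-invariant probability measure $\mu$ on either set is $\iota(\mu)=\int\P(\phi)\,d\mu(\P)$. If it is finite, uniqueness of Haar measure gives $\int\P(A)\,d\mu=\iota(\mu)\lambda(A)$ for Borel sets $A$.

\begin{thm}\label{pos}
Let $G$ be unimodular. There is an invariant measure on packings of greatest intensity, and every such measure is concentrated on completely saturated packings. There is an invariant measure on coverings of least, finite, intensity, and every such measure is concentrated on completely reduced coverings.
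\end{thm}

\begin{proof}
By Markov's inequality, the invariant measures of intensity at most a given constant form a tight family. Intensity is lower semicontinuous. On packings $\P(\phi)$ is bounded, so intensity is bounded and continuous. Hence the maximum is attained. The minimum is attained provided some invariant measure on coverings has finite intensity, which we check last.

Let $\X$ be either of the two spaces. Let $\mu$ be extremal, and suppose that with positive probability $\P$ can be improved. By countable additivity there are a compact $L\subset G$ and integers $k,k'$ such that the following event $\cal E$ has positive measure: one can remove $k$ points of $\P$ in $L$, add $k'$ points of $L$, and stay in $\X$. Here $k'>k$ for packings and $k'<k$ for coverings. The set of pairs consisting of $\P$ and such an exchange is closed in $\X\times L^{k+k'}$. A Borel set with compact sections has a Borel projection and a Borel selector [Kec, Theorem 18.18]. So $\cal E$ is Borel, and we may choose the exchange as a Borel function of $\P\in\cal E$.

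Take a Poisson process on $G$ of mean measure $\lambda$, independent of $\P$. Keep a point $g$ only if no other point lies in $gL\tilde K\tilde K^{-1}L^{-1}$ (Mat\'ern's thinning). The retained points form an invariant process of intensity $c>0$, and their sets $gLK$ are disjoint. At each retained $g$ with $g^{-1}\P\in\cal E$, perform the $g$-translate of the exchange chosen for $g^{-1}\P$. Different exchanges affect disjoint regions, so the result is an invariant random element of $\X$.

Let $f_1(\P),\dots,f_{k'}(\P)$ be the points added by the chosen exchange. By independence and invariance, the expected number of points added to a Borel set $A$ is
\[
c\int_{\cal E}\sum_i\int_G1_A(gf_i(\P))\,d\lambda(g)\,d\mu(\P)=c\,k'\mu({\cal E})\lambda(A).
\]
The equality uses unimodularity. The same computation applies to the removed points. So the intensity changes by $c(k'-k)\mu({\cal E})$, contradicting extremality.

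Finally, choose a compact symmetric neighborhood $U$ of the identity and $g_0\in G$ with $U^2g_0\subset\tilde K$. The packing case gives an invariant random saturated packing $\P$ of $G$ by $U$, of finite intensity. Then $\P U^2=G$, so $\P\tilde K=G$, as required.
\end{proof}

\section{Heights in a Nonunimodular Space}

From now on $G$ and $S$ are as in section 2, and $G$ is not unimodular. The identity component $G^\circ$ is transitive, so $G=G^\circ H$. Hence $G^\circ$ is not unimodular. In particular it is not abelian, and $\dim S\ge2$. We rescale the metric so that the injectivity radius exceeds $1$.

The differential $d\Delta$ vanishes on a Levi subalgebra, so it is positive on some $X$ in the radical of the Lie algebra. Averaging over $H$, we may assume that $a_t=\exp(tX)$ commutes with $H$. Scale $X$ so that $t\mapsto a_to$ has unit speed. The \textbf{height} $h:G\to\R$ is the multiple of $\log\Delta$ with $h(a_t)=t$. It descends to a Lipschitz function on $S$. The \textbf{vertical flow} $\psi_t(go)=ga_to$ commutes with $G$, and
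\[
h(gx)=h(g)+h(x),\qquad h(\psi_tx)=h(x)+t,\qquad d(x,\psi_tx)\le|t|.
\]
Thus $S\cong S_0\times\R$, where $S_0=h^{-1}(0)$ is a connected hypersurface. Let $\pi:S\to S_0$ be the projection along the flow. A \textbf{cylinder} is a set $\psi_J(D)$, where $J$ is a nondegenerate compact interval and $D\subset S_0$ is a compact connected smooth domain. It is a \textbf{cell} if $D$ is a coordinate disc.

Fix points $x_1=o,x_2,\dots,x_\nu$ in $S_0\cap B_{1/2}$ such that only the identity of $G$ fixes them all. For example, take $o$ and the points $\pi(\exp_ov)$, with $v$ running over a basis of short tangent vectors.

The first lemma supplies a large set of places on which only a few other places depend. Put $V=\tilde B_{20}$.

\begin{lem}\label{funnel}
There are finite sets $E\subset G$ for which $o$ and the points $eo$, $e\in E$, are at mutual distances greater than $20$, the set $\Pi=VEVE^{-1}Vo$ is covered by $P$ balls of radius $1/3$, and $|E|/P$ is arbitrarily large.
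\end{lem}

\begin{proof}
Let $N_G$ be the nilradical of $G^\circ$. It is closed and normal in $G$, and $h$ vanishes on it. The bracket of a Lie algebra with its radical lies in the nilradical, and $a_t$ commutes with $H$. Hence $a_t$ is central modulo $N_G$.

Let $F$ be a compact symmetric neighborhood of the identity in $N_G$. Choose an integer $\alpha\ge1$ with $vFv^{-1}\subset F^\alpha$ for $v\in V$, so that $VF^n\subset F^{\alpha n}V$. Connected nilpotent Lie groups have polynomial volume growth [Gui]. So $F^n$ is covered by polynomially many left translates of $F^2$, and $f(n)=\lambda(F^nV)$ is polynomially bounded. Consequently there is $C$ with $f(5\alpha^2n)\le Cf(n)$ for infinitely many $n$.

Fix $a=a_t$ with $t$ large. Take such an $n$ so large that $F^n$ contains $ava^{-1}v^{-1}$ for all $v\in V$. Then $aVa^{-1}\subset F^nV$ and $V\subset F^naVa^{-1}$. Let $E\subset F^{2n}a$ be maximal such that the points $eo$ are more than $20$ apart. They have height $t$, so they are also far from $o$. Maximality gives $F^{2n}a\subset EV$, whence
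\[
|E|\,\lambda(V^2)\ge\lambda(F^{2n}aV)=\Delta(a)\lambda(F^{2n}aVa^{-1})\ge\Delta(a)f(n).
\]
On the other hand,
\[
VEVE^{-1}V^2\subset VF^{3n}VF^{2n}V^2\subset F^{5\alpha^2n}V^4.
\]
Finitely many right translates of $V$ cover $V^4$. Comparing volumes, a maximal $1/3$-separated subset of $\Pi$ therefore has at most $C'f(n)$ points, with $C'$ independent of $t$. Since $\Delta(a_t)\to\infty$, the lemma follows.
\end{proof}

Let $\|\cdot\|$ denote distance to the nearest integer. For an integer $b\ge100$ put
\[
\Gamma=\{s\in\R\mid \|b^ls\|\ge10/b\text{ for all }l\ge1\}.
\]
Given also $m\ge20$ and numbers $\omega_l\in[b^l,2b^l]$, put
\[
\Gamma'=\{s\in\R\mid\|\omega_ls\|\ge1/m\text{ for all }l\ge1\}.
\]
Both sets are closed and symmetric. The next lemma is the usual nested interval argument for lacunary sequences.

\begin{lem}\label{avoid}
If $Y,Y'\subset\R$ satisfy $|Y|+|Y'|\le b/100$ and $|Y'|\le m/20$, there is $t\in[0,1/b]$ with $t+Y\subset\Gamma$ and $t+Y'\subset\Gamma'$.
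\end{lem}

\begin{proof}
Start with $I_1=[0,1/b]$, and cut a closed interval $I_l$ of length $b^{-l}$ into $b$ equal parts. For a point of $Y$, the $l$th condition fails somewhere in at most $42$ parts. For a point of $Y'$ it fails in at most $3(2b/m+2)$ parts. The total is at most $0.72\,b$. Let $I_{l+1}$ be a remaining part, and take $t\in\bigcap I_l$.
\end{proof}

We will store information in the relative positions of nearly coincident copies. Let $\Nbar=\{0,1,\dots,\infty\}$, with its compact topology and with $\infty\pm1=\infty$. A \textbf{label space} is a finite disjoint union of points and copies of $\Nbar$, together with a locally constant positive integer function $n(\tau)$, the \textbf{size}.

\begin{lem}\label{stacks}
Fix a label space and a neighborhood $\U$ of the identity in $G$. For all large $b$ there are sets $U_\tau=\{u_{\tau,1},\dots,u_{\tau,n(\tau)}\}\subset\U$, with $u_{\tau,i}$ continuous in $\tau$, such that
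\begin{enumerate}
\item[(a)] all the numbers $h(u_{\tau,i})$ together are linearly independent over $\mathbb Q$,
\end{enumerate}
and such that for distinct $u,u',u''$ in the same $U_\tau$:
\begin{enumerate}
\item[(b)] $h(u')-h(u)\in\Gamma$;
\item[(c)] $u^{-1}u'$ and $u''^{-1}u$ do not commute;
\item[(d)] $\pi(u^{-1}u'x_i)\ne x_j$ for all $i,j$.
\end{enumerate}
\end{lem}

\begin{proof}
Commuting pairs form a proper analytic subset of $G^\circ\times G^\circ$, and vertical lines are nowhere dense. So (c) and (d) are open dense conditions on tuples in $G^\circ$. Choose $v_i$, $1\le i\le\max n$, in the interior of $\U$ satisfying them. Choose $\beta_i\in b^{-1}\mathbb Z$ within $1/b$ of $h(v_i)$, and let
\[
C_i=\Big\{\beta_i+\sum_{l\ge2}d_lb^{-l}\ \Big|\ d_l\in\{20i,20i+1\}\Big\}.
\]
For large $b$ and $i>j$, the fractional parts of $b^l(C_i-C_j)$ lie in $[19/b,1/2]$ for all $l\ge1$. Hence $C_i-C_j\subset\Gamma$.

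Choose the countably many numbers $z_{\tau,i}\in C_i$ in turn, each outside the rational span of the earlier ones. Begin with the labels $\infty$. For a finite label $k$ in the same copy of $\Nbar$, take $z_{k,i}$ within $1/(k+1)$ of $z_{\infty,i}$ whenever both are defined. This is possible because nonempty open subsets of $C_i$ are uncountable. Set $u_{\tau,i}=v_ia_t$ with $t=z_{\tau,i}-h(v_i)$. Since $|t|\le2/b$, the open conditions persist for large $b$.
\end{proof}

\section{A Body with No Highly Saturated Packing}

We first describe the idea. Packings by our body will break into tight stacks, each carrying a counter in $\Nbar$. A stack can be enlarged unless its counter is finite and exceeds the counters of many stacks in a certain distant region. Consider a stack with least counter among those that cannot be enlarged. Many stacks in its region can be enlarged, and by Lemma \ref{funnel}, enlarging them disturbs only a few others.

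The following lemma produces a body with prescribed overlaps.

\begin{lem}\label{beads}
For each $R\ge1$ there is $R'\ge R$ with the following property. Let $W_1,\dots,W_\nu\subset B_R$ be open, and let $\Xi\subset S_0-\{x_1,\dots,x_\nu\}$ be countable and compact. Let $b\ge100$ and $\eta>0$. Then there are a body $K\subset B_{R'}$ and an open set $\Theta\subset S_0-\Xi$ of area less than $\eta$ such that, for $\gamma\in G$:
\begin{enumerate}
\item[(i)] if $\gamma x_i\in W_i$ for some $i$, then $\gamma K$ overlaps $K$;
\item[(ii)] if $h(\gamma)\in\Gamma$ and $\gamma^{\pm1}x_i\notin W_i\cup\pi^{-1}(\Theta)$ for all $i$, then it does not.
\end{enumerate}
\end{lem}

\begin{proof}
Choose a cylinder $\psi_{[1-T,T-1]}(D)$ containing $B_R$. Call $D$ the plate, and call the segments $\psi_{[-T,T]}(x_i)$ the axes. Take $R'$ so that $B_{R'}$ contains their $1$-neighborhood.

Write each $W_i$ as a countable union of cells $\psi_J(Y)$. Give each of these cells its own even index $n\ge2$, so large that
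\begin{equation}\label{room}
\psi_sy\in W_i\quad\text{whenever }\operatorname{dist}(s,J)\le b^{-n}\text{ and }d(y,Y)\le3b^{-n}.
\end{equation}
We choose radii $\eps_n$ and finite sets $Y_n\subset D-\Xi$ in the order $\eps_2,Y_2,\eps_3,Y_3,\dots$. For the index $n$ of such a cell, define two kinds of open sets.
\begin{itemize}
\item The \textbf{beads} are the open $\eps_n$-balls about the points $\psi_{-s}x_i$, where $s\in b^{-n}\mathbb Z$ and $\operatorname{dist}(s,J)\le b^{-n}$.
\item The \textbf{bristles} are the open $\eps_{n+1}$-neighborhoods of the segments $\psi_{[-b^{-n},b^{-n}]}(y')$, $y'\in Y_n$. Here $Y_n\subset Y-\Xi$ is so dense that each $y\in Y$ has some $y'\in Y_n$ with $d(\psi_sy,\psi_sy')<\eps_n$ for all $|s|\le1$.
\end{itemize}
For $n\equiv1\pmod4$, place beads at all points of all axes with height in $b^{-n}\mathbb Z$, and no bristles. For $n\equiv3\pmod4$, place bristles as above with $Y=D$, and no beads. Unused even indices contribute nothing.

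The $\eps_n\le b^{-n}$ are chosen decreasing, and so small that $h$ varies by at most $b^{-n-1}$ over distance $\eps_n$. Let $\Theta$ be the projection of the open $2\eps_2$-neighborhood of the axes, together with the projections of the open $2\eps_{n+1}$-neighborhoods of the segments of index $n$, for all $n$. Each of these projections shrinks to a finite set outside $\Xi$ as its radius tends to zero. So we can make $\Theta$ disjoint from $\Xi$ and of area less than $\eta$.

Let $O$ be the union of the beads and bristles, and let $K=\overline O$. The odd indices ensure that $K$ contains the plate and the axes. Their union is connected and meets every bead and bristle. Thus $K$ is a body, and $\gamma K$ overlaps $K$ exactly when $\gamma O$ meets $O$.

For (i), write $\gamma x_i=\psi_sy$ with $s\in J$ and $y\in Y$, for a cell of index $n$. Take $s'\in b^{-n}\mathbb Z$ within $b^{-n}$ of $s$. The image of the bead about $\psi_{-s'}x_i$ is centered at $\psi_{s-s'}y$, so it meets a bristle.

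For (ii), assume its hypotheses. If $\gamma$ carries a bead to meet a bead, then some $\pi(\gamma x_i)$ lies in $\Theta$. If it carries a bristle to meet a bristle, then $\|bh(\gamma)\|\le4/b$. Both are excluded. Replacing $\gamma$ by $\gamma^{-1}$ if necessary, suppose that it carries a bead of index $n$ on the $i$th axis to meet a bristle of index $n'$.
\begin{itemize}
\item If $n'<n$, then $\eps_n\le\eps_{n'+1}$, so $\pi(\gamma x_i)\in\Theta$.
\item If $n'=n$, then $\gamma x_i\in W_i$ by (\ref{room}).
\item If $n'>n$, then $\|b^nh(\gamma)\|\le3/b$.
\end{itemize}
Each case contradicts a hypothesis.
\end{proof}

\noindent{\bf The labels.} Choose $c$ points of $B_7$ whose $1/2$-balls cover $B_7$. Apply Lemma \ref{funnel} with $Q:=|E|\ge1000c^2P$. The images of the $c$ points under the elements of $E$ are the \textbf{feet} $p_1,\dots,p_q$, where $q=cQ$. Put $p_0=o$ and $\eps=1/(1000c)$.

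A label is a triple $\tau=(k,A,B)$, where $k\in\Nbar$ is the \textbf{counter} and $A,B\subset\{1,\dots,q\}$ are disjoint. Writing $|\tau|=|A|+|B|$, we require either
\[
|\tau|\ge Q/2,\ \ |A|=\lfloor|\tau|/2\rfloor\qquad\text{or}\qquad|\tau|<Q/2,\ \ A=\emptyset,\ \ k=0.
\]
Say that foot $j$ of $\tau$ \textbf{accepts} a label $\tau'$ with counter $k'$ if
\[
k'=\infty,\qquad\text{or}\quad j\in A\text{ and }k'<k,\qquad\text{or}\quad j\in B\text{ and }k'\ge k-1.
\]
This is a closed condition on $(\tau,\tau')$. Put $r(\tau)=2+|\tau|/q\in[2,3]$ and $\rho_0(\tau,\tau')=r(\tau)+r(\tau')$. For $j\ge1$, let $\rho_j(\tau,\tau')$ be $0$ if foot $j$ of $\tau$ accepts $\tau'$, and $r(\tau)/2$ otherwise. Each $\rho_j$ is lower semicontinuous and takes finitely many values.\\

\noindent{\bf The body.} Let $R=20+\max_{e\in E}d(o,eo)$, and take $R'$ from Lemma \ref{beads}. Let the integer $M$ bound the size of a $2/3$-separated subset of $B_{R+2R'+1}$. Put $m=20M$ and $N=4mM$, and give $\tau$ the size $N(2q-|\tau|)$. Let $\U$ consist of the elements of $G$ that move each of $p_0,\dots,p_q$ by less than $\eps$.

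Apply Lemma \ref{stacks} with $b\ge200M(2qN)^2$. We take $b$ so large that $a_t\U_0\subset\U$ for $0\le t\le1/b$, where $\U_0$ is some compact symmetric neighborhood of the identity in $\ker h$. Let $Z$ be the set of all $u^{-1}u'$ with $u\ne u'$ in a common $U_\tau$. It is countable, compact and symmetric, and $h$ is injective on it by (a).

Let $\Lambda$ be the additive group generated by the $h(u_{\tau,i})$. We choose the $\omega_l$ so that
\begin{equation}\label{thin}
\text{no translate of $\Gamma'$ contains $m$ linearly independent elements of $\Lambda$.}
\end{equation}
Indeed, let $v_1,\dots,v_m\in\Lambda$ be independent. By the Kronecker--Weyl theorem, the set of real $\omega$ with $\|\omega v_i-i/m\|<1/(2m)$ for all $i$ has positive density. So it meets $[b^l,2b^l]$ for all large $l$. For such an $\omega$ and any real $s$, some $i$ has $\|\omega(s+v_i)\|<1/m$. It suffices to devote a different $l$ to each of the countably many tuples.

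For $0\le j\le q$ and each positive value $\rho$ of $\rho_j$, put
\begin{align*}
D_{j,\rho}&=\{h(u')-h(u)\mid u\in U_\tau,\ u'\in U_{\tau'},\ \rho_j(\tau,\tau')<\rho\},\\
W_{j,\rho}&=\{y\in S\mid d(y,p_j)<\rho,\ h(y)\notin\Gamma'+D_{j,\rho}\}.
\end{align*}
The first set is compact, so the second is open. Let
\[
W_1=\Big(\operatorname{int}B_{3/2}\cup\bigcup_{j,\rho}W_{j,\rho}\Big)-Zo,\qquad W_i=\operatorname{int}B_{3/2}-Zx_i\quad(i\ge2).
\]
Let $K$ be given by Lemma \ref{beads} with $\Xi=\bigcup_i\pi(Zx_i)$, which is permitted by (d). The number $\eta$, on which none of the preceding choices depend, is fixed in Lemma \ref{insert}.

\begin{lem}\label{sound}
Let $\P\subset G$ be a packing by $K$.
\begin{enumerate}
\item[(i)] $\P$ is partitioned into sets, each contained in some $gU_\tau$, such that $d(fo,f'o)\ge1$ for $f,f'$ in different sets.
\end{enumerate}
Fix such a pair $(g,\tau)$ for each set. Call the set a \textbf{stack} with \textbf{base} $go$, and call it \textbf{large} if it has at least $4m$ elements.
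\begin{enumerate}
\item[(ii)] Distinct large stacks satisfy $d(gp_j,g'o)\ge\rho_j(\tau,\tau')-2\eps$ for $0\le j\le q$.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Let $f\ne f'$ in $\P$ have $d(fo,f'o)<1$, and put $\gamma=f^{-1}f'$. Each $\gamma x_i$ lies in $\operatorname{int}B_{3/2}$ but not in $W_i$, so it equals $\zeta_ix_i$ for some $\zeta_i\in Z$. All the $\zeta_i$ have height $h(\gamma)$, so they coincide, and $\gamma\in Z$. In particular $d(fo,f'o)<2\eps$. Thus $d(fo,f'o)<1$ is an equivalence relation on $\P$.

Fix $f$ in a class. Two other members have the form $fu_1^{-1}u_1'$ and $fu_2^{-1}u_2'$, and their quotient lies in $Z$. Comparing heights, (a) gives $u_1=u_2$ or $u_1'=u_2'$. Suppose $u_1'=u_2'=u$. The quotient is $(u^{-1}u_1)(u_2^{-1}u)$, and by its height it must equal $u_2^{-1}u_1=(u_2^{-1}u)(u^{-1}u_1)$. This contradicts (c). So $u_1$ is the same for all members, and the class lies in $fu_1^{-1}U_\tau$, where $u_1\in U_\tau$.

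(ii) Suppose the inequality fails, and put $\rho=\rho_j(\tau,\tau')$. For members $gu$ and $g'u'$ of the two stacks, the point $y=(gu)^{-1}g'u'o$ has $d(y,p_j)<\rho$ and $y\notin Zo$. Since $y\notin W_1$, we get $h(y)\in\Gamma'+D_{j,\rho}$. Hence $h(g')-h(g)+v(u,u')\in\Gamma'$, where
\[
v(u,u')=h(u')-h(u)-h(\bar u')+h(\bar u)
\]
and $\bar u,\bar u'$ belong to a pair of labels on which $\rho_j<\rho$.

By (\ref{thin}), the numbers $v(u,u')$ span a rational space of dimension less than $m$. Together they therefore involve at most $4(m-1)$ of the basis elements in (a). As both stacks are large, we can choose $u\ne u'$ whose heights are not involved. Those heights must cancel in $v(u,u')$, which forces $\bar u=u$ and $\bar u'=u'$. Then $\rho_j(\tau,\tau')<\rho$, a contradiction.
\end{proof}

\begin{lem}\label{insert}
If $\eta$ is small enough, the following holds for every packing $\P$, every $g\in G$ and every label $\tau$. Suppose that each stack $(g',\tau')$ based in $B_{2R'+1}(go)$ satisfies
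\[
d(gp_j,g'o)\ge\rho_j(\tau,\tau')+3\eps\quad\text{whenever }\rho_j(\tau,\tau')>0,
\]
and the same with $(g,\tau)$ and $(g',\tau')$ interchanged. Then for some $v\in\U$, all of $gvU_\tau$ can be added to $\P$.
\end{lem}

\begin{proof}
Only these stacks can obstruct, and there are at most $M$ of them. By Lemma \ref{avoid}, choose $t\in[0,1/b]$ so that $h(ga_t)-h(g')\in\Gamma'$ for each of them, and $h(ga_tu)-h(f)\in\Gamma$ for each of their members $f$ and each $u\in U_\tau$. We take $v=a_tv_0$ with $v_0\in\U_0$, which preserves these conditions.

Let $\gamma=(gvu)^{-1}f$, with $f$ in the stack $(g',\tau')$. By hypothesis $d(\gamma o,p_j)\ge\rho_j(\tau,\tau')$ for all $j$. The case $j=0$ gives $\gamma x_i\notin B_{3/2}$. If $d(\gamma o,p_j)<\rho$, then $\rho_j(\tau,\tau')<\rho$, so $h(\gamma)\in\Gamma'+D_{j,\rho}$. Thus $\gamma x_i\notin W_i$ for all $i$, and likewise for $\gamma^{-1}$.

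It remains to arrange $\pi(\gamma^{\pm1}x_i)\notin\Theta$. These are boundedly many conditions of the form $\pi(\gamma_1v_0^{\pm1}x)\notin\Theta$, with $\gamma_1$ and $x$ in compact sets independent of $\eta$, $\P$ and $g$. Since $\ker h$ is transitive on each level set, $v_0\mapsto\pi(\gamma_1v_0^{\pm1}x)$ is a submersion. By compactness, each condition fails on a subset of $\U_0$ of Haar measure $O(\eta)$, uniformly. For small $\eta$ some $v_0$ satisfies them all, and Lemma \ref{beads}(ii) applies.

That lemma also applies to two new members. In that case $\gamma\in Z$, so $h(\gamma)\in\Gamma$, $\gamma^{\pm1}x_i\notin W_i$ and $\pi(\gamma^{\pm1}x_i)\in\Xi$.
\end{proof}

\begin{proof}{\it (of Theorem \ref{neg} for packings)}
Suppose $\P$ is $n$-saturated, where $n>2qN(P+Q+M)$. By Lemma \ref{sound}(ii), bases of large stacks are at least $4-2\eps$ apart.

Fix $g\in G$ and a range $s\le1.6$. Say that foot $j$ \textbf{sees} a large stack $(g',\tau')$ if its counter is finite and $d(gp_j,g'o)<s$. Each foot sees at most one stack. Let $J$ be the set of feet that see one. There is a label $\tau^*$ with $|\tau^*|=|J|$ whose feet accept everything they see. If $|J|<Q/2$, take $(0,\emptyset,J)$. Otherwise let $A$ consist of $\lfloor|J|/2\rfloor$ feet seeing the smallest counters, let $B=J-A$, and let $k-1$ be the largest counter seen from $A$. Call $\tau^*$ a \textbf{fitted} label.

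For a large stack $(g,\tau)$, with $\tau=(k,A,B)$, use the range $r(\tau)/2-2\eps$. By Lemma \ref{sound}(ii) its feet accept everything they see, so $J\subset A\cup B$. Call the stack \textbf{bad} if $|J|\le|\tau|-Q/10$, and \textbf{good} otherwise. If $k=\infty$, then $J\cap B=\emptyset$ and $|B|\ge Q/4$. So good stacks have finite counters.

The \textbf{zones} of $g\in G$ are the $Q$ balls $B_9(geo)$, $e\in E$. Call a zone \textbf{faulty} if it contains the base of a bad stack, or if $B_7(geo)$ contains no base of a large stack. We claim that every $g$ has fewer than $Q/(10c)$ faulty zones.

Suppose not. In each faulty zone plan one new stack, as follows. If a bad stack $(g_1,\tau)$ is based there, plan to replace it by a full stack at $g_1$ with a fitted label. This gains at least $NQ/10$ members and lowers $r$ by at least $100\eps$. Otherwise plan a full stack at $ge$, with a label fitted at range $1.6$. This gains at least $Nq$ members.

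Cancel the plans based in $g\Pi$, and delete the large stacks based in $g\Pi$. There are at most $P$ of each. Delete also the stacks still to be replaced, and the stacks based in $B_{R+2R'+1}(go)$ that are not large.

We check the inequalities of Lemma \ref{insert}, with $4\eps$ in place of $3\eps$, between a planned stack and any other planned or surviving large stack.
\begin{itemize}
\item For $j=0$, they follow from Lemma \ref{sound}(ii) and the decrease in $r$. For a stack planned at $ge$, they hold because all the other bases are more than $7$ away.
\item For a foot of a planned stack and the base of a survivor, they hold because the label $\tau^*$ was fitted at a range of at least $r(\tau^*)/2+4\eps$.
\item Suppose a foot $g'p_j$ is within distance $2$ of a planned base in $B_9(geo)$. Then $d(g'e'o,geo)\le18$ for some $e'\in E$. So $g'\in gEVE^{-1}$ and $g'o\in g\Pi$. No planned or surviving large stack is based there.
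\end{itemize}
Each insertion moves the base and feet by less than $\eps$. So Lemma \ref{insert} inserts the planned stacks one after another. There are at least $100cP-P\ge99cP$ of them, and the net gain is at least
\[
99cP\cdot NQ/10-2cQN\cdot P-4mM>0.
\]
Fewer than $n$ members were removed. This proves the claim.

In particular good stacks exist. Let $(g,\tau)$ be one with least counter $k$. More than $0.9\,Q$ of its zones are not faulty. Each of these contains the base of a good stack within $1/2$ of one of its feet. Hence $|\tau|\ge|J|>0.9\,Q$, and $|A|\ge Q/4$. A foot in $A\cap J$ sees a stack with counter less than $k$. That stack is bad, so the foot lies in a faulty zone. Therefore $|A\cap J|<Q/10$, and
\[
|J|\le|\tau|-Q/4+Q/10<|\tau|-Q/10.
\]
So $(g,\tau)$ is bad, a contradiction.
\end{proof}

\section{A Body with No Highly Reduced Covering}

Counters are used here in the same way, but the body is different. A set $\C\subset G$ covers $x$ exactly when $\C^{-1}x$ meets $K$. So we must prescribe which finite sets meet $K$. Call a nonempty finite subset of $S$ \textbf{linked} if it becomes a connected graph when points whose heights differ by an element of $\Gamma$ are joined.

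\begin{lem}\label{holes}
For each $R$ there is $R'\ge R$ with the following property. Let $b\ge100$ and $M\ge1$. Let $\HH$ be a family of linked subsets of $B_R$ that is compact in the Hausdorff metric. Then there are a body $K\subset B_{R'}$ and a null set $\Sigma\subset S$ such that:
\begin{enumerate}
\item[(i)] $K$ meets every member of $\HH$;
\item[(ii)] if $Y\subset S-\Sigma$ has at most $M$ points and $\psi_tY$ meets $K$ for all $t\in[0,1/b]$, then $\psi_tY$ contains a member of $\HH$ for some such $t$.
\end{enumerate}
\end{lem}

\begin{proof}
Choose distinct even exponents $l(n,i,j)\ge2$, for $n\ge1$ and $1\le i,j\le M$, such that those with smaller $n$ are smaller. Let $T_{n,i}$ be the set of real $s$ that satisfy, modulo $1$ and for all $j$,
\begin{align}
b^{l(n',j,i)}s&\in[0,1/b]\quad\text{for all }n'<n,\label{col}\\
b^{l(n,i,j)}s&\in[2/b,3/b].\notag
\end{align}
Put $T_n=\bigcup_iT_{n,i}$. If $s\in T_{n,i}$ and $s'\in T_{n',j}$ with $n<n'$, then
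\begin{equation}\label{apart}
1/b\le\|b^{l(n,i,j)}(s-s')\|\le3/b.
\end{equation}
Hence $s-s'\notin\Gamma$, and each $T_n$ has a neighborhood that meets none of the others.

Given points $y_1,\dots,y_M$, consider the requirement that $h(y_i)+t\in T_{n,i}$ for all $i$. It puts exactly one condition on $t$ for each exponent $l=l(n',i,j)$ with $n'\le n$. That condition holds on intervals of length $b^{-l-1}$, recurring with period $b^{-l}$. Since exponents differ by at least $2$, the interior of each such interval contains at least two intervals for the next exponent. Likewise $(0,1/b)$ contains two intervals for the first. So the conditions can always be met in succession.

Call a height \textbf{free} if it is outside the closure of $\bigcup T_n$. Each $T_n$ is a periodic, locally finite union of closed intervals, with free heights next to their endpoints. It follows that every height outside $\bigcup T_n$ is a limit of free heights, and that every unit interval contains one. Choose a cylinder $\psi_J(D)\supset B_R$, of size bounded in terms of $R$, such that $J$ has free endpoints. Put $\Sigma=\pi^{-1}(\partial D)$.

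Let $\cal Y$ be the set of $M$-tuples $Y$ in $S-\Sigma$, with repetitions allowed, such that no $\psi_tY$ with $t\in[0,1/b]$ contains a member of $\HH$. Fix $Y\in\cal Y$. For uncountably many $t_0\in(0,1/b)$, each $h(y_i)+t_0$ satisfies (\ref{col}) for all $n'$, with the intervals strictly nested as above. Choose one for which $\psi_{t_0}Y$ misses the boundary of the cylinder. Surround the distinct points of $\psi_{t_0}Y$ that lie in the cylinder by disjoint cells in its interior. Since $\HH$ is compact, we can take the cells so small that their union $C_Y$ contains no member of $\HH$.

There are a neighborhood of $Y$ and an integer $n_Y$ with the following property. For $Y'$ in the neighborhood and any $n\ge n_Y$, some $t\in[0,1/b]$ puts every point of $\psi_tY'$ either outside the cylinder or in the interior of $C_Y\cap h^{-1}(T_n)$. Indeed, take $n_Y$ so large that the intervals about $t_0$ with $n'<n_Y$ confine $t$ very near $t_0$. These finitely many intervals stay nested when $Y$ is slightly perturbed. Continue from them with the remaining conditions for $n$.

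Countably many of these neighborhoods cover $\cal Y$. Give each its own index $n\ge n_Y$. Let $K$ be the cylinder with the interiors of all the corresponding sets $C_Y\cap h^{-1}(T_n)$ removed. Then (ii) holds by construction. A member of $\HH$ missing $K$ is linked, so by (\ref{apart}) it lies in the part removed for a single $n$. It then lies in one $C_Y$, which is impossible. This proves (i).

We have removed the interiors of countably many disjoint cells, each with connected boundary. So $K$ is a decreasing intersection of compact connected sets, and is connected. Near a point whose height is free or lies in some $T_n$, only finitely many cells are removed. Such points of $K$ are therefore limits of interior points. All other points of $K$ are limits of points of $K$ at free heights. Thus $K$ is a body.
\end{proof}

\noindent{\bf The constants.} We choose all constants afresh. Apply Lemma \ref{funnel} with $Q=|E|\ge20P$, and put $q=\lfloor Q/2\rfloor$. Let $\Omega$ be a union of $c$ closed unit balls that are centered in $\tilde B_2E^{-1}B_1$ and cover it. Take $R$ with $\Omega\cup B_1\subset B_{R-1}$, and take $R'$ from Lemma \ref{holes}. Let $M_1$ be three times the number of unit balls needed to cover $B_{6R'}$.

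Define the \textbf{weight} of a ball of radius $\rho<1/4$ to be
\[
w(\rho)=C\rho^{\dim S-1/2}/(1-4\rho).
\]
By comparing volumes, choose $C$ so that any cover of $B_{1/4}$ by such balls has total weight at least $6$. The metric $d'(y,y')=|h(y)-h(y')|+d(\pi y,\pi y')$ is invariant under the vertical flow.

Put $\kappa=2M_1(c+1)+qQ^2$. There are $\sigma,\delta>0$ such that each of the following \textbf{thin sets} is covered by balls with radii in $[\delta,1/4)$ and total weight at most $1/(4\kappa)$:
\begin{itemize}
\item the closed $\sigma$-neighborhood of a unit sphere;
\item any copy of $\{x\in B_1\mid d'(\gamma^{-1}x,\gamma'^{-1}x)\le\sigma\}$, where $\gamma\in e\tilde B_2$ and $\gamma'\in e'\tilde B_2$ for distinct $e,e'\in E$.
\end{itemize}
To see this, note that unit spheres and fixed sets of nontrivial isometries have Hausdorff dimension at most $\dim S-1$. So for $\sigma=0$ each set has a finite cover by open balls of arbitrarily small total weight. The same cover works for small $\sigma$ and nearby $(\gamma,\gamma')$. Compactness now gives uniform $\sigma$ and $\delta$.

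Let $M_2=\lceil2M_1/w(\delta)\rceil$. Choose $\eps<\min(\sigma,1/4)$ so that $w(\rho+\eps)$ is defined and at most $w(\rho)+1/(4M_2)$ whenever $w(\rho)\le M_1$. Finally let $N$ be a sufficiently large integer.\\

\noindent{\bf The body.} The \textbf{main labels} are $0$, of weight $1$; each $k\in\Nbar-\{0\}$, of weight $2$; and an isolated label $*$, of weight $3$. The counter of $k\in\Nbar$ is $k$, and the counter of $*$ is $\infty$. The size of a main label is $N$ times its weight. One further isolated label $\circ$ has size $(M_1+1)N$. Apply Lemma \ref{stacks} with $\U=\tilde B_1$ and $b\ge\max(1/\eps,200M_1)$.

A \textbf{view} is a pair $(y,\tau)$ with $y\in S$ and $\tau$ a main label. Its set is $U_\tau^{-1}y$. A \textbf{jury} for $(y,\tau)$ consists of $q$ views $(y',\tau')$ whose points $y'$ lie in $\Omega$ at mutual $d'$-distances at least $\sigma$, and which satisfy
\begin{equation}\label{link}
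h(u_{\tau,1}^{-1}y)-h(u_{\tau',1}^{-1}y')\in\Gamma.
\end{equation}
Let $\HH$ consist of the following sets.
\begin{enumerate}
\item $\{u_{\circ,1}^{-1}y,\dots,u_{\circ,i}^{-1}y\}$, where $Nw(\delta)\le i\le(M_1+1)N$ and $d(y,o)\le w^{-1}(i/N)$.
\item $U_*^{-1}y$, where $y\in B_1$.
\item The union of $U_0^{-1}y$, where $y\in B_1$, with the sets of a jury for $(y,0)$ whose counters are all $\infty$.
\item The union of $U_k^{-1}y$, where $y\in B_1$ and $1\le k\le\infty$, with the sets of two juries for $(y,k)$. One has all counters at most $k-1$, and the other has all counters at least $k-1$.
\end{enumerate}
The conditions are closed, so $\HH$ is compact. Its members are linked by (b) and (\ref{link}). Let $K'$ be the body given by Lemma \ref{holes} with $M=M_1N$.

A \textbf{main stack} of $\C\subset G$ is a pair $(g,\tau)$ with $\tau$ a main label and $gU_\tau\subset\C$. A \textbf{patch} is a set $g\{u_{\circ,1},\dots,u_{\circ,i}\}\subset\C$, with $i\ge Nw(\delta)$ maximal for the given $g$. It has weight $i/N$ and radius $w^{-1}(i/N)$. Both are called stacks, with base $go$. By (a), two different stacks share at most one element.

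A stack \textbf{serves} $x$ if $y=g^{-1}x$ satisfies the relevant item of the list, using juries made of views $(g'^{-1}x,\tau')$ of main stacks of $\C$. For these views, (\ref{link}) does not depend on $x$. By Lemma \ref{holes}(i), every served point is covered.

\begin{lem}\label{served}
Let $\C$ be an $(M+1)$-reduced covering by $K'$, and let $x\in S$.
\begin{enumerate}
\item[(i)] At most $M$ elements $f\in\C$ have $fo\in B_{5R'}(x)$. At most $2M_1$ main stacks and $M_2$ patches are based in $B_{4R'}(x)$.
\item[(ii)] Some $\psi_tx$ with $0\le t\le\eps$ is served.
\end{enumerate}
\end{lem}

\begin{proof}
(i) Otherwise $M+1$ such elements could be replaced by $M_1/3$ stacks labelled $*$ that serve $B_{6R'}(x)$. These have $M$ elements in all. The bounds on stacks follow for large $N$, since $s$ stacks of size at least $k$ contain at least $sk-s^2$ elements.

(ii) By (i), $\C$ is countable and the set of served points is closed. So it suffices to treat almost every $x$. We may assume that $x\notin\C\Sigma$, and that $x$ is fixed by no nontrivial element of the countable group generated by $\C$ and the $U_\tau$. The latter property then holds for every $\psi_tx$.

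Apply Lemma \ref{holes}(ii) to $\{f^{-1}x\mid f\in\C,\ d(fo,x)\le R'+1\}$. It gives $x'=\psi_tx$ such that $\C^{-1}x'$ contains a member of $\HH$. Each constituent of this member has the form $\{u_i^{-1}y\}$, and $f_i^{-1}x'=u_i^{-1}y$ for some $f_i\in\C$. The elements $f_iu_i^{-1}$ all carry $y$ to $x'$, so they are equal. Thus each constituent comes from a stack of $\C$, and $x'$ is served.
\end{proof}

\begin{proof}{\it (of Theorem \ref{neg} for coverings)}
Suppose that $\C$ is $(M+1)$-reduced. We will delete some stacks based in a ball $B_R(x_0)$ and add others. In deleting a stack we keep the elements it shares with other stacks. At most $M$ elements are removed, and only points of $B=B_{3R'}(x_0)$ can become uncovered. The number of stacks involved will be bounded independently of $N$, and hence so will the errors from shared elements and rounding. For large $N$, it is therefore impossible to lower the total weight by $1$ while serving all of $B$.

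Each modification includes the following \textbf{repair}. Lengthen each retained patch based in $B_{4R'}(x_0)$ so that its radius grows by $\eps$. This adds weight at most $1/4$. For each main stack $(g,\tau)$ based there, add patches covering the $\sigma$-neighborhoods of $g\partial B_1$ and of the $c$ spheres bounding the balls of $g\Omega$. We also allow patches covering up to $qQ^2$ further thin sets. The whole repair has weight at most $1/2$.

Consider a point $x\in B$ outside these neighborhoods, and farther than $\eps$ from the ball of every original patch. By Lemma \ref{served}, some $\psi_tx$ with $0\le t\le\eps$ is served by a main stack $(g,\tau)$. Flowing back to $x$ crosses none of the spheres and preserves $d'$. Hence
\begin{equation}\label{safe}
x\text{ is served by a main stack }(g,\tau)\text{ of $\C$ with }d(x,go)\le1-\eps.
\end{equation}

\emph{Every ball $B_2(x_0)$ contains the base of a main stack.} Otherwise the balls of the patches, enlarged by $\eps$, cover $B_{1/4}(x_0)$. The enlarged balls that meet $B_{1/4}(x_0)$ lie in $B_1(x_0)$, and their patches have total weight at least $6-1/4$. Replace these patches by one stack labelled $*$ and based at $x_0$, and make the repair. All of $B$ is served and the weight falls by more than $1$, which is impossible.

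So for each $g\in G$ and $e\in E$ we can pick a main stack $(g_e,\tau_e)$ with $g_e\in ge\tilde B_2$. These $Q$ stacks are distinct, and
\begin{equation}\label{visible}
g_e^{-1}x\in\Omega\quad\text{for all }x\in gB_1.
\end{equation}
Call a main stack \textbf{good} if its counter is finite and it serves some point. Call it \textbf{bad} otherwise.

\emph{For every $x_0=g_0o$, fewer than $q$ bad stacks $(g,\tau)$ have $g^{-1}x_0\in\Omega$.} Suppose there are $q$ of them. Since $\Omega\subset\tilde B_2E^{-1}B_2$, each has $g\in g_0\tilde B_2E\tilde B_2$, and so $g\Omega\subset g_0\Pi$. Add $P$ stacks labelled $*$ that serve $g_0\Pi$. Delete the $q$ bad stacks, with the following replacements.
\begin{itemize}
\item A stack with finite counter serves no point and is not replaced.
\item A stack $(g,\infty)$ is replaced by $(ga_t,0)$.
\item A stack $(g,*)$ is replaced by $(ga_t,k)$, where $k-1$ is the $q$th smallest counter of the stacks $(g_e,\tau_e)$. We include in the repair the thin sets $\{x\in gB_1\mid d'(g_e^{-1}x,g_{e'}^{-1}x)\le\sigma\}$, for $e\ne e'$.
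\end{itemize}
In the last two cases, use Lemma \ref{avoid} to choose $t\in[0,\eps]$ so that (\ref{link}) holds between the new stack and every old main stack based in $B_{4R'}(x_0)$. After the repair, the weight has fallen by at least $q-3P-1/2>1$.

To see that all of $B$ is served, it suffices to consider a point $x\notin g_0\Pi$ that lies in no patch and satisfies (\ref{safe}). No deleted stack $(g',\tau')$ has $g'^{-1}x\in\Omega$, so all juries at $x$ survive. If the stack $(g,\tau)$ in (\ref{safe}) was kept, it still serves $x$. Otherwise its replacement has $d(x,ga_to)\le1$. If $\tau=\infty$, the second jury of the old stack has all counters $\infty$, and it is a jury for the new stack. If $\tau=*$, take the $q$ lowest and the $q$ highest of the stacks $(g_e,\tau_e)$, ordered by counter. They give the two required juries, by (\ref{visible}) and because $x$ avoids the thin sets. So $B$ is served, and this contradiction proves the claim.

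By this claim and (\ref{visible}), good stacks exist. Take one with least counter $k$, and a point $x_0$ that it serves. If $k=0$, it has a jury at $x_0$ with all counters $\infty$. If $k\ge1$, it has a jury with all counters less than $k$. In either case there are $q$ distinct bad stacks $(g,\tau)$ with $g^{-1}x_0\in\Omega$, a contradiction.
\end{proof}

Theorems \ref{pos} and \ref{neg} together prove Theorem \ref{main}.

\begin{thebibliography}{BMP}

\bibitem[Bow]{Bow} L. Bowen, \textit{On the existence of completely saturated packings and completely reduced coverings}, Geom. Dedicata \textbf{98} (2003), 211--226, arXiv:math/0110260.

\bibitem[BMP]{BMP} L. Bowen, M. Michelen and W. Perkins, \textit{A phase transition for the hard sphere model on the hyperbolic plane}, arXiv:2607.23873.

\bibitem[BoR]{BoR} L. Bowen and C. Radin, \textit{Densest packing of equal spheres in hyperbolic space}, Discrete Comput. Geom. \textbf{29} (2003), 23--39.

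\bibitem[FKK]{FKK} G. Fejes T\'oth, G. Kuperberg and W. Kuperberg, \textit{Highly saturated packings and reduced coverings}, Monatsh. Math. \textbf{125} (1998), 127--145.

\bibitem[Gui]{Gui} Y. Guivarc'h, \textit{Croissance polynomiale et p\'eriodes des fonctions harmoniques}, Bull. Soc. Math. France \textbf{101} (1973), 333--379.

\bibitem[HiL]{HiL} C. Hirsch and G. Last, \textit{On maximal hard-core thinnings of stationary particle processes}, arXiv:1707.00494.

\bibitem[HoR]{HoR} L. Hollom and B. Randall Shaw, \textit{Counterexamples to conjectures on strong maximality and minimality}, arXiv:2511.13709.

\bibitem[Kec]{Kec} A. Kechris, \textit{Classical Descriptive Set Theory}, Springer-Verlag, New York, 1995.

\bibitem[Kup]{Kup} G. Kuperberg, \textit{Notions of denseness}, Geom. Topol. \textbf{4} (2000), 277--292.

\bibitem[Rag]{Rag} M. S. Raghunathan, \textit{Discrete Subgroups of Lie Groups}, Springer-Verlag, New York, 1972.

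\end{thebibliography}
\end{document}
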